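# Scaling limits of the critical pinning dynamics in $1+d$ dimensions, $d\ge5$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Langevin dynamics of a Gaussian chain of length $N$ in $\mathbb R^d$, $d\ge5$, attracted to the origin by a general critical pinning function. In these dimensions the transition is of first order, and a macroscopic contact point separates a pinned part of the chain from a free part. On the time scale $N^2$ the chain converges to a stochastic heat equation with a frozen random boundary, so this limit is not ergodic. The contact point moves on the time scale $N^2\log N$, where it converges to a reflected Brownian motion with generator $\frac\pi d\partial^2$. The spectral gap is asymptotic to $\pi^3/(dN^2\log N)$. Neither constant depends on the pinning function.

## 1 Introduction

### 1.1 The standard wetting model and its dynamics

The critical wetting model in $1+1$ dimensions rescales to reflected Brownian motion [DGZ05]. Deuschel and Orenshtein [DO18] showed that this remains true when $\delta$-pinning is replaced by a smooth pinning function on a shrinking strip. Such a model has an ordinary Langevin dynamics, and they expected it to converge, on the time scale $N^2$, to an SPDE that is reversible for the static limit. A candidate was constructed in [EZ18], and tightness was proved in [DEO19]. For the lattice model above a wall, the relaxation time is $O(N^2)$ at every pinning strength [CMT08].

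In those models the transition is continuous. Here we solve the corresponding problem at a first-order transition. The basic example is pinning near a point of $\mathbb R^d$, $d\ge5$, whose equilibrium is studied in [Gia07, Chapter 2], [KP13] and [CM15]. We find that the diffusive SPDE limit misses the slowest motion of the chain, and we identify that motion. We know of no earlier rigorous determination of the relaxation time or of the dynamical scaling limit of this model.

### 1.2 The model with general pinning function

Fix $d\ge5$. Let $p_n$ be the density of $\mathcal N(0,nI)$ on $\mathbb R^d$, and $p=p_1$. Let $\varphi\ge0$ be a bounded measurable function vanishing outside a closed ball $B$ centred at $0$, and put $w=e^\varphi-1$. The chain is free at site $0$ and attached at site $N$:
$$\mathbb P^f_N(dX)=\frac1{Z_N^f}\prod_{i=0}^{N-1}p(X_i-X_{i+1})e^{\varphi(X_i)}\,dX_i,\qquad X_N=0 .$$

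**Definition 1.1.** The function $\varphi$ satisfies *Condition (C)* if there is a continuous $\psi>0$ on $\mathbb R^d$ with
$$\psi(x)=\sum_{n\ge1}\int p_n(x-y)w(y)\psi(y)\,dy .$$

This is the usual criticality condition: the kernel $\sum_np_n(x-y)$ has top eigenvalue one on $L^2(w)$. We assume it throughout.

Let $X(t)$ be the stationary diffusion with Dirichlet form $\mathbb E^f_N|\nabla F|^2$. For smooth $\varphi$ it solves
$$dX_i=\big(X_{i+1}+X_{i-1}-2X_i+\nabla\varphi(X_i)\big)dt+\sqrt2\,dW_i,\qquad 0\le i<N, \tag{1.1}$$
with $X_{-1}=X_0$ and $X_N=0$.

### 1.3 Main results

Let $X^{(N)}\in C([0,1],\mathbb R^d)$ be the linear interpolation of $i/N\mapsto X_i/\sqrt N$. Define the *contact point* and the rescaled state by
$$\ell_N=N^{-1}\min\{i:X_i\in B\},\qquad \Xi_N=(\ell_N,X^{(N)}).$$
We write $\Xi_N(t)$ for $\Xi_N(X(t))$.

**Theorem 1.2.** *The finite-dimensional distributions of $\Xi_N(tN^2)$ converge to those of $(U,u_t)$. Here $U$ is uniform on $[0,1]$. Given $U$, the field $u_t$ vanishes on $[U,1]$, and on $[0,U]$ it is the stationary solution of*
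$$\partial_tu=\partial_x^2u+\sqrt2\,\dot W,\qquad \partial_xu_t(0)=0,\quad u_t(U)=0,$$
*where $\dot W$ is an $\mathbb R^d$-valued space-time white noise.*

The next two theorems are the main results.

**Theorem 1.3.** *Let $(L_t)$ be the stationary reflected Brownian motion on $[0,1]$ with generator $\frac\pi d\partial^2$. For $t_1<\dots<t_k$,*
$$\big(\Xi_N(t_jN^2\log N)\big)_{j\le k}\ \Rightarrow\ \big(L_{t_j},\,\mathsf B^j_{(L_{t_j}-\cdot)_+}\big)_{j\le k},$$
*where $\mathsf B^1,\dots,\mathsf B^k$ are standard Brownian motions in $\mathbb R^d$, independent of each other and of $L$.*

**Theorem 1.4.** *The spectral gap $\operatorname{gap}_N=\inf_F\mathbb E^f_N|\nabla F|^2/\operatorname{Var}F$ satisfies*
$$\lim_{N\to\infty}N^2\log N\cdot\operatorname{gap}_N=\frac{\pi^3}{d}.$$

### 1.4 Examples

Let $\varphi_0\ge0$ be bounded, compactly supported and not a.e. zero. The top eigenvalue associated with $\beta\varphi_0$ increases continuously and strictly from $0$ to $\infty$ with $\beta$. Hence exactly one multiple of $\varphi_0$ satisfies Condition (C). This covers constant pinning on a ball, which is the analogue of the strip model, as well as smooth pinning functions. No symmetry is required.

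### 1.5 Motivation: critical zipping

Read $X$ as the difference of two polymer strands. Then (1.1) is their Rouse dynamics at the melting point, and $\ell_N$ is the position of the fork. A quasi-static description of the fork gives a zipping time $N^2$. This description is criticized in [WFCV11], where simulations of self-avoiding strands without bubbles give a time longer than the Rouse time. For the related problem of translocation of a Gaussian chain, a memory kernel $t^{-1}$ appears in [Pan10], together with the prediction $N^2$. The same kernel produces our logarithm. Heuristically, translating the profile $\sqrt x$ at unit speed dissipates an energy of order $\int_1^Ndx/x$.

In our model the fork is not a coordinate of the dynamics, and the pinned part contains bubbles with heavy-tailed lengths. Sections 2–4 show, by a recursion over scales, that these bubbles add only a bounded friction. The free part adds at most $\frac d\pi\log N$. Section 5 constructs a test function that matches this constant. The use of martingale decompositions for spectral gaps goes back to Lu and Yau [LY93], and the final limiting argument is a form of Mosco convergence [KS03].

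Constants $c,C$ depend only on $d$, $\varphi$ and any exponents that have been fixed. The symbol $\asymp$ denotes equality up to such constants. Test functions $F$ are in $C^1_b$, which is a core for all the finite-dimensional forms below.

## 2 Comparing bridges

### 2.1 Contacts and partition functions

Let $\mathbb P_n^{z,y}$ be the bridge with $X_0=z$, $X_n=y$ and weight $\prod_{i=1}^np(X_i-X_{i-1})\prod_{i=1}^{n-1}e^{\varphi(X_i)}$. Denote its partition function by $Z_n(z,y)$.

Given $X$, declare each non-fixed site $i$ to be a *contact* with probability $w(X_i)e^{-\varphi(X_i)}$, independently. The right endpoint is always a contact. Given the contacts and their positions, the pieces between them are independent Gaussian bridges. Under $\mathbb P_N^f$ the leftmost piece is a free Gaussian walk.

Let $\tau$ be the first contact and $\xi=X_\tau$. For $t<n$, respectively $t<N$,
$$\begin{aligned}\mathbb P_n^{z,y}(\tau=t,\xi\in dx)&=\frac{p_t(z-x)w(x)Z_{n-t}(x,y)}{Z_n(z,y)}\,dx,\\ \mathbb P^f_N(\tau=t,\xi\in dx)&=\frac{w(x)Z_{N-t}(x,0)}{Z^f_N}\,dx.\end{aligned} \tag{2.1}$$
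The remaining masses are $p_n(z-y)/Z_n(z,y)$ and $1/Z_N^f$. We put $\bar w=w/\int w$ and note that
$$p(v-x)\le Cp_2(v-x'),\qquad v\in\mathbb R^d,\ x,x'\in B. \tag{2.2}$$

**Lemma 2.1.** *Uniformly in $x,x',y\in B$, we have $Z_n(x,y)\asymp1$ and $Z_n(x,y)\to c_*\psi(x)\psi(y)$ for some $c_*>0$. Moreover, for $n\ge2$,*
$$\Big|\frac{Z_n(x,y)}{\psi(x)}-\frac{Z_{n-1}(x',y)}{\psi(x')}\Big|\le Cn^{-5/4}. \tag{2.3}$$

*Proof.* Condition (C) gives $\psi=p*(e^\varphi\psi)$, so
$$Q(x,dy)=p(x-y)e^{\varphi(y)}\frac{\psi(y)}{\psi(x)}\,dy$$
is a Markov kernel. Mark the contacts of the $Q$-chain as above. Starting from $x\in B$, the time and position of the next contact have the law
$$K(x;n,dy)=p_n(x-y)w(y)\frac{\psi(y)}{\psi(x)}\,dy\asymp n^{-d/2}w(y)\,dy,$$
which has mass one by Condition (C).

We use Nummelin's splitting [Num78]. For small $c$, write $K(x;\cdot)=c\,\delta_1\otimes\bar w+(1-c)K'(x;\cdot)$ with $K'\asymp K$. Call a contact a regeneration if it is drawn from the first term. Its position then has law $\bar w$, independently of the past.

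The regenerations form an aperiodic delayed renewal process. Its delay and inter-arrival times are geometric sums of gaps, and they have a finite moment of order $5/4<d/2-1$. The delay law from $x$ is at most $C$ times the delay law from $0$.

We recall the renewal coupling theorem [Lin79]. Suppose two independent renewal processes have the same aperiodic inter-arrival law, and that this law and both delays have a finite moment of order $q\ge1$. Then so does the first common renewal time.

Apply it to chains started from $x$ at time $0$ and from $x'$ at time $1$. We obtain, uniformly on $B$,
$$\|Q^{n-1}(x,\cdot)-Q^{n-2}(x',\cdot)\|_{TV}\le Cn^{-5/4}.$$
Now $Z_n(x,y)/\psi(x)=\int Q^{n-1}(x,dv)\,p(v-y)/\psi(v)$. The integrand is bounded, by (2.2) and $\psi\ge p_2*(w\psi)$. This proves (2.3).

Hence $Z_n(x,y)/\psi(x)$ converges uniformly to a function of $y$ alone, which by symmetry is $c_*\psi(y)$. The probability of a contact at time $n$ is $\int Z_n(x,y)w(y)\psi(y)dy/\psi(x)$. By the renewal theorem it stays away from zero, so $c_*>0$. Finally, $p_n\le Z_n\le e^{n\|\varphi\|_\infty}p_n$ handles bounded $n$. ∎

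Consequently, for $x,y\in B$, and counting $0$ as a contact,
$$\mathbb P_n^{x,y}(s<s'\text{ are consecutive contacts})\le C(s'-s)^{-5/2}. \tag{2.4}$$

The static limit follows. Under $\mathbb P_N^f$, the variable $\tau/N$ is asymptotically uniform by (2.1). The difference $\tau-N\ell_N$ is tight, because the free walk is transient. By (2.4), with probability tending to one no gap after $\tau$ exceeds $N^{3/4}$. Donsker's theorem therefore gives
$$\Xi_N\Rightarrow\mathfrak m:=\text{the law of }\big(U,\mathsf B_{(U-\cdot)_+}\big), \tag{2.5}$$
where $U$ is uniform and $\mathsf B$ is an independent Brownian motion.

### 2.2 The cost of a local perturbation

Let $\gamma(n)$ be the least constant such that
$$\operatorname{Var}_{\mathbb P_m^{z,y}}F\le\gamma(n)\,m^2\,\mathbb E_m^{z,y}|\nabla F|^2\qquad\text{for all }m\le n,\ z\in\mathbb R^d,\ y\in B .$$
It is finite, because for fixed $m$ the density relative to the Gaussian bridge is bounded above and below, uniformly in $z,y$. By reversal, the roles of $z$ and $y$ may be exchanged. Set
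$$\Gamma(n)=1+\Big(\sum_{k\ge1}2^{-k/8}\sqrt{\gamma(2^k\wedge n)}\Big)^2 .$$

**Lemma 2.2.** *Let $\mathbb P=\mathbb P_n^{x,y}$ with $x,y\in B$ and $n\ge2$. Let $q$ be a bounded probability density on $B$. Define $\mathbb P^q$ by drawing $X_1$ from $q$ and the rest from $\mathbb P_{n-1}^{X_1,y}$. Then $\mathbb P^q\le C\|q\|_\infty\mathbb P$, and*
$$|\mathbb E^qF-\mathbb EF|^2\le C\|q\|_\infty^2\,\Gamma(n)\,\mathbb E|\nabla F|^2 .$$

*Proof.* Write $K=\|q\|_\infty$. By Lemma 2.1, $d\mathbb P^q/d\mathbb P=\rho(X_1)$ with $\rho\le CK\mathbf 1_B$. Put
$$\rho_m(X_m)=\mathbb E[\rho(X_1)\mid X_m,\dots,X_n],\qquad \bar\rho=\int Q(x,dv)\rho(v).$$
For $z\in B$ and $m\ge2$,
$$\rho_m(z)=\int Q(x,dv)\rho(v)\frac{Z_{m-1}(v,z)/\psi(v)}{Z_m(x,z)/\psi(x)}=\bar\rho+O(Km^{-5/4}).$$
For arbitrary $z$, let $\sigma$ be the last contact before $m$, or $0$ if there is none. Conditioning on $(\sigma,X_\sigma)$ gives
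$$|\rho_m(z)-\bar\rho|\le CK\,\mathbb E_m^{x,z}(1+\sigma)^{-5/4}.$$

For $s\le m/2$, the probabilities $\mathbb P_m^{x,z}(\sigma=s)$ are proportional to $e^{-|z|^2/(2(m-s))}$, up to factors $e^{\pm C(1+|z|/m)}$. This weight decreases in $s$. It stays within a constant factor of its maximum for $s\le m/(2+2|z|^2/m)$. Thus each of these probabilities is at most $Cm^{-1}e^{C|z|/\sqrt m}\,\mathbb P_m^{x,z}(\sigma\le m/2)$, and
$$|\rho_m(X_m)-\bar\rho|\le CK\Big(m^{-5/4}+m^{-1}e^{C|X_m|/\sqrt m}\,\mathbb P(\sigma\le m/2\mid X_m)\Big).$$
Given the contacts and their positions, $X_m$ is Gaussian with mean in $B$ and covariance at most $mI$. So the exponential is bounded in $L^4$. By (2.4), $\mathbb P(\sigma\le m/2)\le Cm^{-1/2}$. Hölder's inequality gives
$$\|\rho_m-\bar\rho\|_2\le CKm^{-9/8}.$$

With $m_k=2^k\wedge n$, we have
$$\mathbb E^qF-\mathbb EF=\sum_{k\ge1:\,2^{k-1}<n}\mathbb E\big[F(\rho_{m_{k-1}}-\rho_{m_k})\big].$$
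The $k$-th term is at most
$$\|\rho_{m_{k-1}}-\bar\rho\|_2\,\big(\mathbb E\operatorname{Var}(F\mid X_{m_k},\dots,X_n)\big)^{1/2}\le CK2^{-k/8}\sqrt{\gamma(m_k)}\,\|\nabla F\|_2$$
in absolute value. Summing over $k$ finishes the proof. ∎

## 3 Moving the first contact

Let $\mathbb P$ be either $\mathbb P_n^{z,y}$, with $z\in\mathbb R^d$ and $y\in B$, or $\mathbb P_n^f$. In the free case, read $y=0$, and read $|z|=0$ in all bounds. Put $\Gamma=\Gamma(n)$ and $z_0=\max(\operatorname{diam}B,\sqrt{32d})$.

For a non-fixed site $i$, let $R_iF$ be the average of $F$ over $X_i$ under its *Gaussian* conditional law given its neighbours, that is, the conditional law for $\varphi=0$. Define
$$\mathcal G=|\nabla F|^2+\sum_i(F-R_iF)^2 .$$
The true conditional law of $X_i$ is comparable to the Gaussian one. The Gaussian Poincaré inequality therefore gives
$$\mathbb E\mathcal G\le C\,\mathbb E|\nabla F|^2. \tag{3.1}$$

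Write $\mathbb P_t=\mathbb P(\cdot\mid\tau=t)$ and $\mathbb P_{t,x}=\mathbb P_t(\cdot\mid\xi=x)$. Let $\nu$ be the probability measure proportional to $w\psi\,dx$, and put $\mathbb P_{t,\nu}=\int\nu(dx)\mathbb P_{t,x}$. We use the notation
$$\Pi(t)=\mathbb P(\tau=t),\qquad \bar F=\mathbb E[F\mid\tau,X_0,\dots,X_\tau],$$
$$D_t=\mathbb E_t\mathcal G,\qquad A_t=\mathbb E_{t,\nu}\sum_{i<t}|\nabla_iF|^2 .$$
Call $t$ *regular* if $2\le t\le n-2$ and $|z|\le z_0t$.

**Lemma 3.1.**

(a) *For every $t$, $\operatorname{Var}_t\bar F\le C(t^2+\Gamma)D_t$.*

(b) *For $t<n$, we have $\Pi(t)\le C\Pi(t+1)$ and*
$$\Pi(t)(\mathbb E_{t+1}F-\mathbb E_tF)^2\le C(t^2+\Gamma)\big(\Pi(t)D_t+\Pi(t+1)D_{t+1}\big).$$

(c) *For regular $t$,*
$$|\mathbb E_{t+1,\nu}F-\mathbb E_{t,\nu}F|\le\Big(\frac d\pi\log n\cdot A_{t+1}\Big)^{1/2}+C\Big(\big(\Gamma+|z|^2/t\big)(D_t+D_{t+1})\Big)^{1/2}.$$

*Proof.* Let $V=(X_0,\dots,X_{t-1})$ and $v=X_{t-1}$. Both are void if $t=0$. For $t<n$ we perform the following *surgery*. Keep $V$. Draw $X_{t+1}$ from a density $q$ on $B$, and the later sites from $\mathbb P_{n-t-1}^{X_{t+1},y}$. Then draw $X_t$ from its Gaussian conditional law. If $t=n-1$, only the last step is performed.

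Let $H^q(V)$ be the resulting mean of $F$. It does not depend on $\xi$. Apply Lemma 2.2 to the right of $t$, and use its domination statement for $F-R_tF$. This gives
$$|\bar F-H^q(V)|^2\le C\|q\|_\infty^2\,\Gamma\;\mathbb E_t[\mathcal G\mid V,\xi]\qquad\text{on }\{\tau=t\}. \tag{3.2}$$

(a) The Gaussian Poincaré inequality gives $\mathbb E_t\operatorname{Var}_t(\bar F\mid\xi)\le Ct^2D_t$, which settles the case $t=n$. For $t<n$, (3.2) with $q=\bar w$ gives $\mathbb E_t\operatorname{Var}_t(\bar F\mid V)\le C\Gamma D_t$. This settles the case in which $V$ is void or deterministic.

In the other cases, $\xi$ depends on $V$ only through $v$. Given $\xi=x$, the law of $v$ is
$$\mathcal N\big(x+\tfrac{z-x}t,\,(1-\tfrac1t)I\big),\qquad\text{or }\mathcal N(x,I)\text{ in the free case}. \tag{3.3}$$
As $x$ ranges over $B$, these laws dominate a common measure of mass $c$, uniformly in $z$ and $t$. So the reversible kernel $\xi\to V\to\xi'$ satisfies Doeblin's condition.

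Let $P_\xi,P_V$ be the conditional expectations given $\xi$ and $V$, acting on centred functions. Doeblin's condition yields $\|P_\xi P_V\|\le1-c$, and hence $(1-P_\xi)+(1-P_V)\ge c$. Together with the two bounds above, this proves (a).

(b) Let $\mathbb P'$ be the law obtained from $\mathbb P_t$ by the surgery with $q=\bar w$. By (3.2), $(\mathbb E'F-\mathbb E_tF)^2\le C\Gamma D_t$. By Lemma 2.1 and (2.2), the density of $\Pi(t)\mathbb P'$ relative to $\Pi(t+1)\mathbb P_{t+1}$ is at most
$$C\,\frac{\int p(v-x)w(x)\,dx}{p_2(v-X_{t+1})}\le C .$$
For $t=0$ the fraction is absent. This gives $\Pi(t)\le C\Pi(t+1)$. Both measures have the same conditional law given $X_0,\dots,X_{t+1}$, so
$$\Pi(t)(\mathbb E'F-\mathbb E_{t+1}F)^2\le C\,\Pi(t+1)\operatorname{Var}_{t+1}\bar F .$$
Now use (a).

(c) Since $|z|\le z_0t$, the measure $\nu$ is comparable to the law of $\xi$ under both $\mathbb P_t$ and $\mathbb P_{t+1}$. Start from $\mathbb P_{t,\nu}$, and perform the surgery with $q=q_v$, the conditional density of $\xi$ given $V$. Explicitly,
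$$q_v(x)\propto w(x)\psi(x)\,p(v-x)/p_t(z-x),$$
without the denominator in the free case. Thus $\|q_v\|_\infty\le Ce^{C|v|}$, which is bounded in $L^2$ by (3.3). By (3.2) and Cauchy–Schwarz, the surgery changes the mean of $F$ by at most $C\sqrt{\Gamma D_t}$.

After the surgery, $(V,X_{t+1})$ has the law that $(V,\xi)$ had before it. So $X_{t+1}$ has law $\nu$, and given $X_{t+1}=x$ the law of $v$ is (3.3). Under $\mathbb P_{t+1,x}$, the law of $v$ is instead
$$\mathcal N\big(x+\tfrac{2(z-x)}{t+1},\,\tfrac{2(t-1)}{t+1}I\big),\qquad\text{or }\mathcal N(x,2I)\text{ in the free case}. \tag{3.4}$$
Given $v$ and $x$, the other variables have the same law in both cases. It remains to bound $\int\nu(dx)\operatorname{Cov}_{t+1,x}(\bar F,\rho(v))$, where $\rho$ is the density of (3.3) relative to (3.4).

After standardization, $\rho$ is the density of $\mathcal N(m,\sigma^2I)$ relative to $\mathcal N(0,I)$, with $\frac12\le\sigma^2\le\frac34$ and $|m|\le C(1+|z|)/t\le C$. Hence $\|\rho\|_2\le C$, and its first two Hermite components satisfy
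$$\|\rho^{(1)}\|_2^2=|m|^2,\qquad\|\rho^{(2)}\|_2^2=\tfrac12\big\|(\sigma^2-1)I+mm^{\mathsf T}\big\|_{HS}^2\le\tfrac d8+C|m|^2 .$$
Apply Lemma A.1 with $T=t+1$, integrate over $\nu$, and use $A_{t+1}\le CD_{t+1}$ for the error terms. This proves (c). ∎

## 4 Poincaré inequalities

Set $g(t)=\mathbb E_{t,\nu}F$ if $2\le t<n$ and $|z|\le z_0t$, and $g(t)=\mathbb E_tF$ otherwise. Write $\Delta g(t)=g(t+1)-g(t)$ and $M_t=\Pi(t)D_t$. In the first case $\mathbb P_{t,\nu}\le C\mathbb P_t$. Parts (a) and (b) of Lemma 3.1 therefore give
$$\begin{aligned}\mathbb E_t(\bar F-g(t))^2&\le C(t^2+\Gamma)D_t,\\ \Pi(t)\Delta g(t)^2&\le C(t^2+\Gamma)(M_t+M_{t+1}).\end{aligned} \tag{4.1}$$
For regular $t$, part (c) also bounds $\Delta g(t)$.

We use Muckenhoupt's form of the discrete Hardy inequality [Mic99]. For positive weights $a,b$ and $G(t_0)=0$,
$$\sum_{t>t_0}a(t)G(t)^2\le4\sup_t\Big(\sum_{s>t}a(s)\sum_{s=t_0}^tb(s)^{-1}\Big)\sum_{t\ge t_0}b(t)\Delta G(t)^2. \tag{4.2}$$

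### 4.1 Closing the recursion

**Lemma 4.1.** *Under $\mathbb P_n^{z,y}$, with $z\in\mathbb R^d$, $y\in B$ and $n\ge2$,*
$$\operatorname{Var}\bar F\le C(\Gamma+\log n)\,\mathbb E[\tau^2\mathcal G].$$
*If $z\in B$, then also, for every $M$,*
$$\mathbb E[(\bar F-g(1))^2;\tau\le M]\le C(\Gamma+\log n)\,\mathbb E[\tau^2\mathcal G;\tau\le M].$$

*Proof.* By (4.1) we may replace $\bar F$ by $g(\tau)$. For $t<n$ we have $\Pi(t)\asymp a(t)/Z_n(z,y)$, where $a(t)=\int p_t(z-x)w(x)dx$.

Let $t_*=1$ if $|z|\le z_0$, and $t_*=(n-1)\wedge\lfloor|z|^2/(16d)\rfloor$ otherwise. For $t\le n-2$ put
$$h(t)=1\vee(t^2/|z|^2)\quad\text{if }t<t_*,\qquad h(t)=t\quad\text{if }t\ge t_* .$$
We claim that
$$\sum_{t<n}\Pi(t)(g(t)-g(t_*))^2\le C\sum_{t\le n-2}\Pi(t)h(t)^2\Delta g(t)^2. \tag{4.3}$$
If $t_*<n-1$, then $a(t)\asymp t^{-d/2}$ for $t\ge t_*$, and (4.2) applies on this range. For $t<t_*$,
$$\log\frac{a(t+1)}{a(t)}\ge\frac{|z|^2}{16t^2}-\frac d{2t}\ge\frac1{32h(t)} .$$
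Since $h$ is nondecreasing there, $\sum_{s\le t}a(s)\le Ch(t)a(t)$, and
$$\sum_{t\le s<t_*}\frac1{a(s)h(s)^2}\le\frac C{h(t)}\sum_{t\le s<t_*}\Big(\frac1{a(s)}-\frac1{a(s+1)}\Big)\le\frac C{h(t)a(t)} .$$
So (4.2), read from right to left, completes the proof of (4.3).

If $t\le n-2$ is not regular, then $h(t)=1$. If $t$ is regular, then $h(t)\le t$ and $h(t)^2|z|^2/t\le Ct^2$. Use (4.1) in the first case and Lemma 3.1(c) in the second. In both cases the $t$-th term on the right of (4.3) is at most $C(\Gamma+\log n)t^2(M_t+M_{t+1})$.

It remains to include the atom $\tau=n$. If $|z|\le z_0n$, then $\Pi(n)\le C\Pi(n-1)$, and we keep the centre $g(t_*)$. If $|z|>z_0n$, then $t_*=n-1$ and $\sum_{t<n}\Pi(t)\le C\Pi(n-1)$, and we centre at $g(n)$. In both cases the additional cost is $C\Pi(n-1)\Delta g(n-1)^2$, which (4.1) controls.

For $z\in B$ we have $t_*=1$, and the same argument applies on $\{1,\dots,M\}$. ∎

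**Proposition 4.2.** *We have $\gamma(n)\le C\log(2n)$ and $\Gamma(n)\le C$. Moreover, under $\mathbb P_n^{x,y}$ with $x,y\in B$, and for every $M\ge1$,*
$$\operatorname{Var}F\le CMn\log(2n)\,\mathbb E|\nabla F|^2+CnM^{-3/2}\|F\|_\infty^2. \tag{4.4}$$

*Proof.* Let $\tau_1<\tau_2<\dots$ be the contacts, and put $\tau_0=0$. Let $F_k$ be the conditional mean of $F$ given the contacts and the path up to $\tau_k$, with $F_0=\mathbb EF$. Then
$$\operatorname{Var}F=\sum_k\mathbb E(F_k-F_{k-1})^2. \tag{4.5}$$
After each contact the rest of the chain is again a bridge, and its function $\mathcal G$ is bounded by that of the whole chain. Lemma 4.1 and (3.1) give
$$\operatorname{Var}F\le C(\Gamma(n)+\log n)\,\mathbb E\Big[\mathcal G\sum_k(\tau_k-\tau_{k-1})^2\Big]\le C(\Gamma(n)+\log n)\,n^2\,\mathbb E|\nabla F|^2 .$$
Thus $\gamma(n)\le C(\Gamma(n)+\log n)$. Splitting the sum that defines $\Gamma$ at $k=j$ gives
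$$\Gamma(n)\le1+C\gamma(2^j)+C2^{-j/4}\gamma(n).$$
Fix $j$ large enough to absorb the last term. We get $\gamma(n)\le C\log(2n)$, and then $\Gamma(n)\le C$ by its definition.

For (4.4), use the second bound of Lemma 4.1 in (4.5). The squares of the gaps not exceeding $M$ sum to at most $Mn$. Each longer gap costs at most $4\|F\|_\infty^2$, and by (2.4) their expected number is at most $CnM^{-3/2}$. ∎

### 4.2 The sharp constant

Put $\mathcal E_N(F)=N^2\log N\cdot\mathbb E_N^f|\nabla F|^2$.

**Proposition 4.3.** *The following hold under $\mathbb P^f_N$.*

(a) *Uniformly in $F$, $\operatorname{Var}F\le(d/\pi^3+o(1))\,\mathcal E_N(F)$.*

(b) *Suppose that $\|F_N\|_\infty$ and $\mathcal E_N(F_N)$ are bounded. Then every subsequence has a further subsequence along which, for some $f\in H^1(0,1)$,*
$$\|F_N-f(\tau/N)\|_2\to0,\qquad\frac\pi d\int_0^1f'^2\le\liminf\mathcal E_N(F_N).$$

*Proof.* Fix $\varepsilon\in(0,\frac12)$. We treat two cases together.

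- For $\mathbb P^f_N$, put $n=N$, $t_0=0$, $\hat\tau=N$ and $\omega(t)=1/N$.
- For $\mathbb P_n^{x,y}$ with $x,y\in B$ and $n\le N$, put $t_0=1$, $\hat\tau=\tau$ and $\omega(t)=(2\pi t)^{-d/2}\psi(x)^{-1}\int w\psi$.

By (2.1) and Lemma 2.1, $\Pi\asymp\omega$. Moreover, there is an integer $K=K(\varepsilon)\ge1/\varepsilon$ such that, for $K\le t\le n-K$,
$$\Pi(t)\le(1+\varepsilon)\omega(t),\qquad\mathbb P(\tau=t,\xi\in\cdot)\ge(1-\varepsilon)\omega(t)\nu. \tag{4.6}$$

For $K\le t<n-K$, Lemma 3.1(c) and Proposition 4.2 let us write $\Delta g(t)=\alpha(t)+\beta(t)$ with
$$\alpha(t)^2\le\frac d\pi\log N\cdot A_{t+1},\qquad\beta(t)^2\le C(D_t+D_{t+1}).$$
For the other $t$, put $\alpha(t)=0$ and $\beta(t)=\Delta g(t)$. Let $G(t)=\sum_{s<t}\alpha(s)$. By (4.6),
$$\Sigma:=\sum_t\omega(t+1)\alpha(t)^2\le\frac{d\log N}{\pi(1-\varepsilon)}\,\mathbb E\sum_{i<\tau}|\nabla_iF|^2. \tag{4.7}$$

We next show that
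$$\mathbb E\big(\bar F-g(t_0)-G(\tau)\big)^2\le C_\varepsilon\,\mathbb E[\hat\tau^2\mathcal G]. \tag{4.8}$$
The difference $\bar F-g(\tau)$ is covered by (4.1), so consider $\sum_{t<\tau}\beta(t)$. For $t<n-K$ we have $\Pi(t)\beta(t)^2\le C_\varepsilon(M_t+M_{t+1})$. These terms are handled by (4.2) with $b(t)=t^2\Pi(t)$ for a bridge, and by Cauchy–Schwarz in the free case. The last $K$ terms occur only when $\tau>n-K$. Since $\Pi(s)\le C\Pi(t)$ for $s>t$, they contribute at most $CK^2\sum_{t\ge n-K}\Pi(t)\beta(t)^2$. This is again covered by (4.1).

(a) There is a number $\bar G$ between $\min G$ and $\max G$ such that
$$\sum_{t=t_0}^n\omega(t)(G(t)-\bar G)^2\le\big((1+C\varepsilon)N^2/\pi^2+CN\big)\Sigma .$$
In the free case, take the average of $G$. The discrete Neumann Laplacian on $\{0,\dots,N\}$ has gap $4\sin^2\frac\pi{2(N+1)}$, which gives the bound. For a bridge, take $\bar G=0$ and replace $\alpha$ by $|\alpha|$. Interpolate $G$ linearly, extend it by a constant to $[0,n+1]$, and apply Lemma B.1. Since $G$ is nondecreasing and vanishes on $[0,K]$, comparing sums with integrals costs at most a factor $(1+1/K)^d$.

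We now replace $\omega$ by $\Pi$, using (4.6). At most $2K$ values of $t$ lie outside $[K,n-K]$, and each contributes at most $CN\Sigma$ by Cauchy–Schwarz. For a bridge, this uses $G(t)=0$ for $t<K$ and the monotonicity of $\omega$. Combining with (4.7) and (4.8), we obtain for large $N$
$$\operatorname{Var}\bar F\le(1+C\varepsilon)\frac d{\pi^3}N^2\log N\cdot\mathbb E\sum_{i<\tau}|\nabla_iF|^2+C_\varepsilon\,\mathbb E[\hat\tau^2\mathcal G].$$
Insert this into (4.5) for $\mathbb P_N^f$. The main terms involve disjoint sets of sites. The error terms sum to at most $2C_\varepsilon N^2\,\mathbb E\mathcal G$. By (3.1), and since $\varepsilon$ is arbitrary, (a) follows.

(b) Inequality (4.4) with $M=N^{3/4}$ gives $\|F_N-\bar F_N\|_2\to0$. Let $f_N$ be the linear interpolation of $t/N\mapsto g(0)+G(t)$. By (4.8) and (4.7),
$$\|F_N-f_N(\tau/N)\|_2\to0,\qquad\int_0^1f_N'^2=N^2\Sigma\le\frac{d\,\mathcal E_N(F_N)}{\pi(1-\varepsilon)} .$$
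Along a subsequence, $f_N$ converges uniformly and weakly in $H^1$ to some $f$. The relation $\|F_N-f(\tau/N)\|_2\to0$ determines $f$. So along this subsequence every $\varepsilon$ gives the same limit, and we may let $\varepsilon\to0$. ∎

## 5 A slowly varying version of the contact point

In this section we work under $\mathbb P_N^f$. An event is *likely* if its complement has probability $O(N^{-c})$ for some $c>0$.

**Proposition 5.1.** *For every $\varepsilon>0$ there are Lipschitz functions $S_N(X)$ such that $(S_N-\tau)/N\to0$ in probability and, for every bounded continuous $\Psi\ge0$,*
$$\limsup_{N\to\infty}\ \log N\cdot\mathbb E\big[\Psi(S_N/N)|\nabla S_N|^2\big]\le(1+\varepsilon)\frac\pi d\int_0^1\Psi .$$

We first locate $\tau$ by a function with a gradient of order one. We then add a corrector that cancels most of this gradient.

**Lemma 5.2.** *For $a\in(0,1)$ there is a Lipschitz function $s(X)$ such that $\|\nabla s\|_8\le C$ and the event $|s-\tau|\le N^a$ is likely.*

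*Proof.* Choose an integer $k$ such that $\eta=(1-a)/k\le a/26$. Put
$$l_j=N^{1-j\eta},\qquad\varrho_j^2=l_jN^{-2\eta},\qquad\theta(x)=1\wedge(|x|-1)_+ .$$
Define $s_0=0$ and, for $j<k$,
$$s_{j+1}=s_j-l_j+\int_{s_j-l_j}^{s_j+l_j}\theta(X_{\lfloor u\rfloor}/\varrho_j)\,du .$$
The integrand is read as $1$ for $u<0$ and as $0$ for $u\ge N$. We take $s=s_k$.

Let $V_j=\#\{i<\tau:|X_i|\le2\varrho_j\}$. From any starting point, the free walk spends an expected time at most $C\varrho_j^2$ in this ball. The Markov property then gives $\|V_j\|_q\le C_q\varrho_j^2$ for all $q$.

Let $\Omega$ be the event that, for every $j<k$, we have $V_j\le l_{j+1}$ and $|X_i|\le\varrho_j$ for $\tau\le i\le(\tau+2l_j)\wedge N$. By (2.4), a gap longer than $l_jN^{-3\eta}$ starts in that interval with probability at most $Cl_j(l_jN^{-3\eta})^{-3/2}$. The probability that a shorter gap reaches height $\varrho_j$ is at most $CNe^{-cN^\eta}$. Hence
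$$\mathbb P(\Omega^c)\le CN^{-a/2+5\eta}.$$

On $\Omega$, the bound $|s_j-\tau|\le l_j$ implies $\tau-V_j\le s_{j+1}\le\tau$. By induction, $|s-\tau|\le l_k=N^a$.

Almost everywhere, $|\nabla s_{j+1}|\le2|\nabla s_j|+\varrho_j^{-1}\sqrt{V_j'}$. Here $V_j'$ counts the sites in the integration window with $\varrho_j<|X_i|<2\varrho_j$. On $\Omega$ we have $V_j'\le V_j$, and always $V_j'\le Cl_j$. Thus $\mathbb E|\nabla s|^8\le C+CN^{8\eta}\,\mathbb P(\Omega^c)\le C$. ∎

**Lemma 5.3.** *Let $0<a<b<b'<1$. Let $s(X)$ be Lipschitz, and suppose that $|s-\tau|\le N^a$ is likely. Then there is a Lipschitz function $S(X)$ with $|S-s|\le CN^{b'}\log^4N$ and*
$$|\nabla S|\le I\,|\nabla s|+J+J'.$$
*The random variables $I,J,J'\ge0$ are defined on an extension of the probability space. For every finite $q$,*
$$\|I\|_q+\|J\|_q\le C_q(\log N)^{-1/2},\qquad\|J'\|_q=O(N^{-c_q}).$$
*Moreover, $J$ is independent of $\tau$, and $\mathbb EJ^2\le\pi/(d(b'-b)\log N)$.*

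*Proof.* All integrals in $r$ are over $[N^{2b},N^{2b'}]$. Put $\Lambda=\int dr/r=2(b'-b)\log N$ and $\kappa=\pi/(d\Lambda)$. For $u\ge0$ let
$$K_r(u)=(\pi r)^{-1/2}e^{-u^2/(4r)},\qquad k_r=-K_r' .$$
The norms $\|k_r\|_1$, $\|k_r\|_2$ and $\|k_r'\|_1$ are constant multiples of $r^{-1/2}$, $r^{-3/4}$ and $r^{-1}$.

Let $T_r$ be the projection onto the centred ball of radius $r^{1/4}\log^2N$, and set $X_i=0$ for $i\notin[0,N]$. Define
$$\zeta_r(\sigma)=\int_0^\infty k_r(u)\,T_rX_{\lfloor\sigma-u\rfloor}\,du,\qquad\chi(\sigma,X)=\kappa\int|\zeta_r(\sigma)|^2\,dr,\qquad S=s+\chi(s,X).$$
Then $\nabla S=(1+\partial_\sigma\chi)\nabla s+\nabla_X\chi$.

Since $k_r(0)=0$, the derivative $\partial_\sigma\zeta_r$ is obtained by replacing $k_r$ by $k_r'$. Jensen's inequality on unit intervals gives
$$|\nabla_X\chi|\le2\kappa\,\Big\|\int k_r(u)\,DT_r(X_{\lfloor\sigma-u\rfloor})^{\mathsf T}\zeta_r\,dr\Big\|_{L^2(du)}. \tag{5.1}$$
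The truncation gives $|\zeta_r|\le Cr^{-1/4}\log^2N$ and $|\partial_\sigma\zeta_r|\le Cr^{-3/4}\log^2N$. Hence, for all configurations,
$$|\chi|\le CN^{b'}\log^4N,\qquad|\partial_\sigma\chi|+|\nabla_X\chi|\le C\log^4N. \tag{5.2}$$

*Comparison with Brownian motion.* Let $\mathsf B$ be a Brownian motion, independent of $\tau$, with $\mathsf B_j=X_{\tau-j}-\xi$ for $0\le j\le\tau$. Set
$$\zeta_r^0=\int k_r\mathsf B\,du=\int K_r\,d\mathsf B,\qquad\zeta_r^1=\int k_r'\mathsf B\,du=-\int k_r\,d\mathsf B,$$
$$Y=2\kappa\int\zeta_r^0\cdot\zeta_r^1\,dr,\qquad J=2\kappa\,\Big\|\int k_r\,\zeta_r^0\,dr\Big\|_{L^2(du)} .$$
The following events are likely:

- $|s-\tau|\le N^a$ and $\tau\ge N^{(1+b')/2}$;
- $|X_i|\le N^{a/2}\log N$ for $\tau\le i\le\tau+N^a$;
- $|\mathsf B_u-\mathsf B_{u'}|\le(1+|u-u'|)^{1/2}\log N$ for $u,u'\le2N$, and $|\mathsf B_u|\le(1+u)\log N$ for all $u$.

For the second, note that given the contacts and their positions, $X_i$ is Gaussian with mean in $B$ and covariance at most $(i-\tau)I$.

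On the intersection of these events, and for $u\le\sqrt r\log N$,
$$|X_{\lfloor s-u\rfloor}-\mathsf B_u|\le CN^{a/2}\log N,$$
and the truncation $T_r$ is inactive for large $N$. The range $u>\sqrt r\log N$ contributes less than any power of $1/N$. Since $b>a$, we obtain, uniformly in $r$,
$$|\zeta_r(s)-\zeta_r^0|\le r^{-1/4}N^{-c},\qquad|\partial_\sigma\zeta_r(s)-\zeta_r^1|\le r^{-3/4}N^{-c}.$$
Together with (5.1), this shows that it is likely that
$$|\partial_\sigma\chi(s,X)-Y|\le N^{-c},\qquad|\nabla_X\chi(s,X)|\le J+N^{-c}. \tag{5.3}$$

*Gaussian computation.* In $L^2(0,\infty)$,
$$\langle K_r,k_r\rangle=\frac1{2\pi r},\qquad\langle K_r,K_{r'}\rangle=\frac1{\sqrt{\pi(r+r')}},\qquad\langle k_r,k_{r'}\rangle=\frac1{2\sqrt\pi\,(r+r')^{3/2}} .$$
Therefore $\mathbb EY=-\kappa d\Lambda/\pi=-1$, and
$$\mathbb EJ^2=4\kappa^2d\iint\frac{dr\,dr'}{2\pi(r+r')^2}\le\frac{2\pi}{d\Lambda}.$$
For $r\le r'$, the inner product of either of $r^{1/4}K_r$, $r^{3/4}k_r$ with either of the corresponding functions at $r'$ is at most $C(r/r')^{1/4}$. Wick's formula gives
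$$\operatorname{Var}Y\le C\kappa^2\iint_{r\le r'}(r/r')^{1/2}\,\frac{dr\,dr'}{rr'}\le\frac C\Lambda .$$
By equivalence of moments in Gaussian chaos, $\|1+Y\|_q+\|J\|_q\le C_q\Lambda^{-1/2}$.

Take $I=|1+\partial_\sigma\chi(s,X)|$ and $J'=(|\nabla_X\chi(s,X)|-J)_+$. The claimed bounds follow from (5.3) on the likely event and from (5.2) off it. ∎

*Proof of Proposition 5.1.* Fix a small $\delta>0$, and take $s$ from Lemma 5.2 with $a=\delta$. Apply Lemma 5.3 with exponents $(\delta,2\delta,3\delta)$. This produces $s'$ such that $|s'-\tau|\le N^{4\delta}$ is likely and $\|\nabla s'\|_4\le C(\log N)^{-1/2}$.

Apply the lemma again, now to $s'$, with exponents $(4\delta,5\delta,1-\delta)$. The resulting $S_N$ satisfies $(S_N-\tau)/N\to0$ in probability, and
$$\big\|(|\nabla S_N|-J)_+\big\|_2\le\frac C{\log N},\qquad\mathbb EJ^2\le\frac\pi{d(1-6\delta)\log N}.$$
The variable $J^2\log N$ is bounded in $L^2$ and independent of $\tau$, and $\tau/N$ is asymptotically uniform. The proposition follows for $\delta$ small. ∎

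## 6 Spectral gap – proof of Theorem 1.4

Proposition 4.3(a) gives $\liminf N^2\log N\cdot\operatorname{gap}_N\ge\pi^3/d$. For the other direction, take $F=\cos(\pi S_N/N)$. By Proposition 5.1,
$$\operatorname{Var}F\to\tfrac12,\qquad\limsup\mathcal E_N(F)\le(1+\varepsilon)\frac{\pi^3}{2d}.$$
Since $\varepsilon$ is arbitrary, the theorem follows. ∎

## 7 Scaling limits – proof of Theorems 1.2 and 1.3

Let $v_N$ be $N^2$ or $N^2\log N$. Let $P_t^N$ be the semigroup of $X(v_Nt)$, and let $P_t$, $t>0$, be the claimed limiting semigroup on $L^2(\mathfrak m)$. For a bounded continuous $\Phi$, write $\Phi_N=\Phi(\Xi_N)$. For $\lambda>0$, put
$$\begin{aligned}\mathcal R_N&=\int_0^\infty e^{-\lambda t}\,\mathbb E[\Phi_NP^N_t\Phi_N]\,dt\\&=\sup_F\ \mathbb E\big[2\Phi_NF-\lambda F^2-v_N|\nabla F|^2\big].\end{aligned} \tag{7.1}$$
Define $\mathcal R$ by the corresponding integral for $P_t$. By the Markov property of the resolvent, the supremum may be restricted to $\|F\|_\infty\le1+\|\Phi\|_\infty/\lambda$.

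**Reduction.** It suffices to prove $\mathcal R_N\to\mathcal R$ for all $\Phi$ and $\lambda$. Indeed, $t\mapsto\mathbb E[\Phi_NP_t^N\Phi_N]$ is bounded and monotone. So it then converges at every $t>0$, and by polarization so do the mixed correlations.

Write $G_N\to G$ if $\|G_N-\Psi_N\|_2\to\|G-\Psi\|_2$ for all bounded continuous $\Psi$. Since $\|P_t^N\Phi_N\|_2^2=\mathbb E[\Phi_NP^N_{2t}\Phi_N]$, we get $P^N_t\Phi_N\to P_t\Phi$. Bounded continuous functions are dense in $L^2(\mathfrak m)$. Hence $G_N\to G$ implies both $P_t^NG_N\to P_tG$ and $\Phi_NG_N\to\Phi G$. Induction and the Markov property give convergence of all finite-dimensional distributions.

*Proof of Theorem 1.3.* Let $\bar\Phi(s)=\mathfrak m(\Phi\mid U=s)$. Here $P_t\Phi$ is the semigroup of $L$ applied to $\bar\Phi$, so
$$\mathcal R=\sup_{f\in H^1(0,1)}\int_0^1\Big(2\bar\Phi f-\lambda f^2-\frac\pi df'^2\Big).$$
Near-maximizers of (7.1) are uniformly bounded and have bounded $\mathcal E_N$. Proposition 4.3(b) and (2.5) give $\limsup\mathcal R_N\le\mathcal R$.

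Conversely, for $f\in C^1_b(\mathbb R)$ insert $F=f(S_N/N)$ into (7.1), and apply Proposition 5.1 with $\Psi=f'^2$. Letting $\varepsilon\to0$ and optimizing over $f$ gives $\liminf\mathcal R_N\ge\mathcal R$. ∎

*Proof of Theorem 1.2.* For the upper bound, discard the gradients at the sites $i\ge\tau$ in (7.1). Then optimize separately for each value of $(\tau,X_\tau,\dots,X_N)$. This bounds $\mathcal R_N$ by the same Laplace transform for an auxiliary stationary process. In that process $\tau$ and the sites $i\ge\tau$ are frozen, while the sites $i<\tau$ follow (1.1) with $\varphi=0$.

Its one-time law is $\mathbb P_N^f$, and it is Gaussian given the frozen variables. When $\tau/N\to s$, the eigenvector expansion in Appendix A shows that its rescaled covariance converges to that of the stochastic heat equation on $[0,s]$. Together with (2.5), this gives $\limsup\mathcal R_N\le\mathcal R$.

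For the lower bound, note that the limiting Dirichlet form is the integral over $s$ of the Ornstein–Uhlenbeck forms on $[0,s]$. Consider the functions
$$f\big(s,\langle u,h_1\rangle,\dots,\langle u,h_k\rangle\big),\qquad f\in C_b^1,\quad h_j\in C([0,1],\mathbb R^d),$$
such that, for some $s_0>0$, $f$ vanishes for $s\le s_0$ and every $h_j$ vanishes on $[s_0,1]$.

Their linear span is a core. Indeed, suppose an element of the form domain is orthogonal to all of them in the form norm. Then, for a.e. $s$, it is orthogonal to a countable family of cylinder functions whose directions are dense in $L^2(0,s)$. Such a family can be chosen to be a core for the Ornstein–Uhlenbeck form on $[0,s]$, so the element vanishes.

Evaluate a function in this span at $(S_N/N,X^{(N)})$, and call the result $F_N$. By Proposition 5.1, $N^2\,\mathbb E|\nabla(S_N/N)|^2\to0$. Also
$$N^2\,\nabla\langle X^{(N)},h_i\rangle\cdot\nabla\langle X^{(N)},h_j\rangle\to\langle h_i,h_j\rangle .$$
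By (2.5) and the support condition, $N^2\,\mathbb E|\nabla F_N|^2$ converges to the limiting energy. The other two terms in (7.1) converge by (2.5). Thus $\liminf\mathcal R_N\ge\mathcal R$. ∎

## 8 Last remark on lower dimensions

The assumption $d\ge5$ makes the mean distance between contacts finite, which is used from Lemma 2.1 onward. It is exactly the range in which the transition is of first order. The results above do not cover $d=3,4$ or the $1+1$ dimensional conjecture of [DO18].

## Appendix A

**Lemma A.1.** *Let $(Y_j)_{0\le j\le T}$, $T\ge3$, be a standard Gaussian walk in $\mathbb R^d$ with $Y_0$ fixed and $Y_T$ either fixed or free. Let $\rho(Y_2)\in L^2$ have Hermite components $\rho^{(k)}$. Then*
$$\operatorname{Cov}(F,\rho)^2\le\Big(CT\|\rho^{(1)}\|_2^2+\frac8\pi\log T\,\|\rho^{(2)}\|_2^2+C\|\rho\|_2^2\Big)\,\mathbb E|\nabla F|^2 .$$

*Proof.* Consider the stationary Ornstein–Uhlenbeck process with form $\mathbb E|\nabla F|^2$ and generator $\mathcal L$. Let $r(s)$ be the correlation of one coordinate of $Y_2$ between times $0$ and $s$. Cauchy–Schwarz and Mehler's formula give
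$$\frac{\operatorname{Cov}(F,\rho)^2}{\mathbb E|\nabla F|^2}\le\big\langle\rho-\mathbb E\rho,\,(-\mathcal L)^{-1}(\rho-\mathbb E\rho)\big\rangle=\sum_{k\ge1}\|\rho^{(k)}\|_2^2\int_0^\infty r(s)^k\,ds .$$

The precision matrix has eigenvectors $i\mapsto\sqrt{2/T'}\sin(\theta_ji)$ and eigenvalues $\lambda_j=4\sin^2(\theta_j/2)$. For the bridge, $T'=T$ and $\theta_j=\pi j/T$, $1\le j<T$. For the free walk, $T'=T+\frac12$ and $\theta_j=\pi(j-\frac12)/T'$, $1\le j\le T$.

We have $\sin^2(2\theta_j)\le4\lambda_j$, and a coordinate of $Y_2$ has variance at least $2(1-2/T)$. Hence
$$0\le r(s)\le1\wedge\frac4T\Big(1+\frac6T\Big)\sum_je^{-s\lambda_j}.$$
Since $\lambda_j\ge cj^2/T^2$, this gives $\int r\le CT$. For $k\ge3$ it gives
$$\int r^k\le\int r^3\le\frac CT\sum_{i,j,l\le T}\frac1{i^2+j^2+l^2}\le C .$$
Finally, $(\lambda_i+\lambda_j)^{-1}\le(\theta_i^2+\theta_j^2)^{-1}+C$, so
$$\int r^2\le\frac{16}{\pi^2}\Big(1+\frac CT\Big)\sum_{i,j\le T}\frac1{(i-\frac12)^2+(j-\frac12)^2}+C\le\frac8\pi\log T+C .\qquad∎$$

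## Appendix B

**Lemma B.1.** *If $\mu\ge2$ and $G$ is absolutely continuous on $[0,T]$ with $G(0)=0$, then*
$$\int_0^Tu^{-\mu}G^2\,du\le\frac{T^2}{\pi^2}\int_0^Tu^{-\mu}G'^2\,du .$$

*Proof.* By scaling, take $T=1$. The function $f(u)=\sin\pi u-\pi u\cos\pi u$ satisfies $f(0)=0$ and $f'(u)=\pi^2u\sin\pi u\ge0$. Moreover,
$$-(u^{-\mu}f')'=\pi^2u^{-\mu}f+(\mu-2)u^{-\mu-1}f'\ge\pi^2u^{-\mu}f .$$
Thus $\int_v^1u^{-\mu}f\,du\le\pi^{-2}v^{-\mu}f'(v)$. By Cauchy–Schwarz, $G(u)^2\le f(u)\int_0^uG'^2/f'$. Multiply by $u^{-\mu}$, integrate, and exchange the integrals. ∎
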